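\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Short words with prescribed values in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every automorphism-invariant subset of a finite simple group which contains the identity is the image of a word of length polynomial in the number of conjugacy classes. This is optimal up to the degree of the polynomial, and for alternating groups we find the exact exponent.
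\end{abstract}

Let $F$ be the free group on $x,y$ and let $|w|$ be the length of $w\in F$. For a group $G$ put
$G_w:=\{w(g,h) \mid g,h\in G\}$.
This set contains $1$ and is invariant under $\Aut(G)$. We call any subset of $G$ with these two properties \emph{admissible}. Throughout, simple groups are finite and nonabelian, $k(G)$ is the number of conjugacy classes of $G$, and all constants, including implied ones, are absolute.

For a fixed $w\neq 1$, Larsen, Shalev and Tiep~\cite{LST} proved that $G=G_wG_w$ in all large simple groups. Kassabov and Nikolov~\cite{KN} showed that no such statement holds uniformly in $w$: they found words whose nontrivial values are just the $3$-cycles of $\Alt(n)$, or just the transvections of $\SL_n(q)$, so that word width in simple groups is unbounded. For power words see also Guralnick and Tiep~\cite{GT}. Lubotzky~\cite{Lub} then proved that every admissible subset of a simple group is of the form $G_w$, and Levy~\cite{Levy} extended this to certain almost simple and quasisimple groups.

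These words can be very long. For his word Lubotzky records the bound $|G|^{|G|^2}$, and he proposes the study of quantitative versions of his theorem. The quantitative results known to us concern laws~\cite{Had,KT,BT}, where the image is $\{1\}$, and words with constants~\cite{ST}. In this note we answer Lubotzky's question up to a constant in the exponent. Let $\lambda(G)$ be the least integer such that every admissible subset of $G$ equals $G_w$ for some $w\in F$ with $|w|\leq\lambda(G)$.

\begin{theorem}
\label{main}
There is a constant $C$ such that $\lambda(G)\leq k(G)^C$ for every finite simple group $G$. Conversely, $\lambda(G)\geq k(G)^{1-o(1)}$ as $|G|\to\infty$. For the alternating groups
\[
\lambda(\Alt(n))=k(\Alt(n))^{1+o(1)}=\exp\Big(\big(\pi\sqrt{2/3}+o(1)\big)\sqrt n\Big).
\]
\end{theorem}

The upper bounds come from the next two results. In the first, the length depends on the number of classes we ask for.

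\begin{theorem}
\label{alt}
Let $n\geq5$ and let $A$ be an admissible subset of $G=\Alt(n)$ such that $A\setminus\{1\}$ consists of $m$ orbits of $\Aut(G)$. Then $A=G_w$ for some $w\in F$ with
\[
|w|\leq m\exp\big(C(\log n)^4\log\log n\big).
\]
\end{theorem}

For a group of Lie type, $r$ denotes the rank of the ambient algebraic group and $q$ the usual field parameter. For the Suzuki and Ree groups $q$ is the square root of the size of the field.

\begin{theorem}
\label{Lie}
Every admissible subset of a simple group $G$ of Lie type equals $G_w$ for some $w\in F$ with $|w|\leq q^{Cr}$.
\end{theorem}

Lubotzky also showed that a single word can test whether two elements generate $G$, and asked about its length as well. We obtain the following.

\begin{theorem}
\label{test}
Let $G$ be alternating or of Lie type. There is $w\in F$ such that $w(g,h)\neq1$ if and only if $\langle g,h\rangle=G$, and
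\[
|w|\leq\exp\big(C(\log n)^4\log\log n\big)
\quad\text{or}\quad
|w|\leq q^{Cr(\log(r+1))^2},
\]
respectively.
\end{theorem}

The words of~\cite{KN} for $\Alt(n)$ contain powers $x^{N}$ with $N$ exponential in $n$, so the width they exhibit is logarithmic in their length. Theorem~\ref{alt} gives width which exceeds every power of the logarithm.

\begin{corollary}
\label{width}
For every $k\geq3$ there is a word $w$ of length at most $\exp(C(\log k)^4\log\log k)$ such that $G_w\neq\{1\}$ and $(G_w\cup G_w^{-1})^k\neq G$, where $G=\Alt(2k+3)$.
\end{corollary}

\begin{proof}
Let $A$ consist of $1$ and the $3$-cycles. A $(2k+3)$-cycle is not a product of $2k$ or fewer transpositions, so it does not lie in $A^k$.
\end{proof}

As in~\cite{Lub}, we prescribe the value of $w$ separately on each $\Aut(G)$-orbit of generating pairs. To make $w$ vanish elsewhere we use the tools with which Kozma and Thom~\cite{KT} construct laws: powers of random words, nested commutators (see also~\cite{Had,KM}) and induction on block systems. Primitive prime divisors, and elements which power to a $3$-cycle or a transvection, appear already in~\cite{KN}. The new points are that the value at one chosen pair is kept under control throughout, and that in classical groups this pair can be separated from all others by words of length $q^{O(r)}$, although no diameter bound of this strength is known for arbitrary generators. Several of the results we quote depend on the classification of finite simple groups.

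\medskip

\begin{proof}[Proof of Theorem~\ref{main}]
Each $\lambda(G)$ is finite by~\cite{Lub} (or by Lemma~\ref{assemble} below), so we may ignore finitely many groups. If $G=\Alt(n)$, then $|\Out(G)|=2$ and $k(G)$ is within a factor $2$ of the number of partitions of $n$, which is $\exp((\pi\sqrt{2/3}+o(1))\sqrt n)$ by the Hardy--Ramanujan formula. If $G$ is of Lie type, then $|\Out(G)|=O(r\log q)$, see~\cite[Chapter~5]{KL}. By~\cite[Theorem~1.1]{FG} the simply connected group has between $q^r$ and $27.2\,q^r$ classes. Its centre has order at most $r+1$, so
\begin{equation}
\label{classes}
q^r/(r+1)\leq k(G)\leq 27.2\,q^r.
\end{equation}
The upper bounds now follow from Theorems~\ref{alt} and~\ref{Lie}.

Let $\kappa$ be the number of orbits of $\Aut(G)$ on $G\setminus\{1\}$. In both cases $\kappa+1\geq k(G)/|\Out(G)|=k(G)^{1-o(1)}$. There are $2^\kappa$ admissible subsets and fewer than $2\cdot3^L$ words of length at most $L$. Hence $\lambda(G)\geq(\kappa-1)/\log_23$.
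\end{proof}

\section{Proof of Theorem~\ref{alt}}

We begin with five statements about an arbitrary simple group $G$, which will be used again in the later sections. They rely on two published theorems.

\begin{itemize}
\item[(LS)] If $\mathcal C$ is a nontrivial conjugacy class of $G$, then every element of $G$ is a product of $O(\log|G|)$ elements of $\mathcal C$ (Liebeck and Shalev~\cite[Theorem~1.1]{LS}).
\item[(GK)] There is a conjugacy class $\mathcal C$ of $G$ such that every $g\neq1$ satisfies $\langle g,s\rangle=G$ for at least $|\mathcal C|/10$ elements $s\in\mathcal C$ (Guralnick and Kantor~\cite{GK}).
\end{itemize}

A \emph{pair} is an ordered pair $\rho$ of elements of some finite group. A word $w$ \emph{vanishes} on $\rho$ if $w(\rho)=1$, and $R(\rho)\lhd F$ is the group of all such words. The \emph{length} of $g\in\langle\rho\rangle$ is the least $|w|$ with $w(\rho)=g$, and $\diam(\rho)$ is the largest length of an element. By Schreier's lemma $R(\rho)$ is generated by words of length at most $2\diam(\rho)+1$. If $\Theta=(\theta_1,\theta_2)$ is a pair of words, we write $\Theta(\rho)=(\theta_1(\rho),\theta_2(\rho))$.

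Let $\sigma$ be a generating pair of $G$. We say that $\rho$ is \emph{independent} of $\sigma$ if $R(\rho)\not\subseteq R(\sigma)$. In this case the values at $\sigma$ of the words in $R(\rho)$ form a nontrivial normal subgroup of $G$, and therefore
\begin{equation}
\label{product}
\{(w(\rho),w(\sigma))\mid w\in F\}=\langle\rho\rangle\times G.
\end{equation}
Otherwise $w(\rho)\mapsto w(\sigma)$ is a homomorphism of $\langle\rho\rangle$ onto $G$. So a pair in $G$ is independent of $\sigma$ unless it is \emph{equivalent} to $\sigma$, that is, in the same orbit of $\Aut(G)$.

Define $b(\sigma)$ to be the least number with the following property: for every $g\in G$ there is a word of length at most $b(\sigma)$ which takes the value $g$ at $\sigma$ and vanishes on all pairs in $G$ not equivalent to $\sigma$.

\begin{lemma}
\label{combine}
Suppose that $\diam(\sigma)\leq L$, and let $u_1,\ldots,u_m$ be words of length at most $L$, none of which vanishes on $\sigma$. For every $g\in G$ there is a word of length $O(m^2L\log|G|)$ which takes the value $g$ at $\sigma$ and vanishes on every pair on which some $u_i$ vanishes.
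\end{lemma}

\begin{proof}
Suppose $u(\sigma),v(\sigma)\neq1$. The conjugates of $v(\sigma)$ generate $G$, so one of them does not commute with $u(\sigma)$. Hence there is $z$ with $|z|\leq L$ such that $[u,v^z](\sigma)\neq1$. The word $[u,v^z]$ lies in the normal closure of $u$ and in that of $v$, and has length at most $2|u|+2|v|+4L$.

Combine the $u_i$ two at a time in this way, carrying over one word unchanged when their number is odd. If $L_j$ is the maximal length after $j$ rounds, then $L_{j+1}+2L\leq4(L_j+2L)$. After $\lceil\log_2m\rceil$ rounds we have one word $u$, of length at most $12m^2L$, which lies in the normal closure of each $u_i$ and satisfies $u(\sigma)\neq1$. By (LS) a suitable product of $O(\log|G|)$ conjugates $u^z$ with $|z|\leq L$ takes the value $g$ at $\sigma$.
\end{proof}

\begin{lemma}
\label{assemble}
Let $A$ be admissible, with $m$ orbits of $\Aut(G)$ in $A\setminus\{1\}$.
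\begin{itemize}
\item[(i)] If $\sigma_1,\ldots,\sigma_m$ are pairwise inequivalent generating pairs, then $A=G_w$ for some $w$ with $|w|\leq\sum_ib(\sigma_i)$.
\item[(ii)] We have $b(\sigma)=O(|G|^6)$ for every generating pair $\sigma$, and $A=G_w$ for some $w$ of length $O(m|G|^6)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_m$ represent the orbits. For (i), let $w_i$ be a word as in the definition of $b(\sigma_i)$ with $w_i(\sigma_i)=g_i$. Then $w=w_1\cdots w_m$ takes the value $g_i^\alpha$ at $\sigma_i^\alpha$ for each $\alpha\in\Aut(G)$, and vanishes on all other pairs in $G$, including $(1,1)$.

For (ii), each pair $\rho$ in $G$ not equivalent to $\sigma$ admits a word of length at most $2|G|+1$ which vanishes on $\rho$ but not on $\sigma$, namely one of the Schreier generators of $R(\rho)$. Apply Lemma~\ref{combine} to these words, of which there are at most $|G|^2$. Finally, by (GK) each $g_i$ is the first entry of a generating pair. These pairs are inequivalent, so (i) applies.
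\end{proof}

To do better than (ii) we need a small family of words which serves all $\rho$ at once. A \emph{random word with $T$ steps} is a product of $T$ independent letters, each equal to $1$ with probability $1/2$ and to each of $x^{\pm1},y^{\pm1}$ with probability $1/8$. The next lemma is the standard bound for mixing in terms of diameter (see~\cite{DS}), taken relative to a normal subgroup.

\begin{lemma}
\label{walk}
Let $P=\langle\tau\rangle$ and let $N$ be a normal subgroup of $P$ all of whose elements have length at most $L$, where $L\geq1$. Let $\mu$ be the distribution of $z(\tau)$ for a random word $z$ with $T$ steps. Then for all $g\in P$
\[
\Big|\mu(g)-\frac{\mu(gN)}{|N|}\Big|\leq\exp\Big(-\frac{T}{4L^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $S_g$ be right translation by $g$ on $\ell^2(P)$. Put $E=\frac1{|N|}\sum_{g\in N}S_g$ and $M=\frac12+\frac18\sum_sS_s$, where $s$ runs over the values at $\tau$ of the four letters $x^{\pm1},y^{\pm1}$. Then $M$ is positive semidefinite, it commutes with the orthogonal projection $E$, and $\mu=M^T\delta_1$.

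Let $f\in\ker E$ be a unit vector. The average of $\|f-S_gf\|^2$ over $g\in N$ is $2$. By the triangle inequality $\|f-S_sf\|^2\geq2/L^2$ for some $s$, and the same holds for its inverse. Therefore
\[
\langle(1-M)f,f\rangle=\frac1{16}\sum_s\|f-S_sf\|^2\geq\frac1{4L^2}.
\]
Thus $\mu-E\mu=M^T(\delta_1-E\delta_1)$ has norm at most $(1-1/(4L^2))^T$.
\end{proof}

\begin{proposition}
\label{isolate}
Suppose that $\diam(\sigma)$ and $\log|G|$ are at most $L$. Let $\ell_1\neq\ell_2$ be primes dividing $|G|$ whose Sylow subgroups have order at most $L$. Let $X$ be a set of at most $\exp(L)$ pairs such that for each $\rho\in X$ the group $H=\langle\rho\rangle$ has order at most $\exp(L)$ and
\begin{itemize}
\item[(a)] some word of length at most $L$ vanishes on $\rho$ but not on $\sigma$;
\item[(b)] $H$ has no element of order $\ell_1\ell_2$;
\item[(c)] either all elements of $H$ have order at most $L$, or $\diam(\rho)\leq L$ and at least $|H|/L$ elements of $H$ have order at most $L$.
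\end{itemize}
Then for every $g\in G$ there is a word of length $O(L^{15})$ which takes the value $g$ at $\sigma$ and vanishes on all of $X$.
\end{proposition}

\begin{proof}
We may assume that $X$ is not empty. Fix $\rho\in X$. By (a) and~\eqref{product}, the group $P=H\times G$ is generated by the pair $\tau$ for which $w(\tau)=(w(\rho),w(\sigma))$. By (a) and Lemma~\ref{combine} with $m=1$, every element of $1\times G$ has length $O(L^2)$ with respect to $\tau$. Put $N=1\times G$ in the first case of (c) and $N=P$ in the second. In either case all elements of $N$ have length $O(L^2)$.

Call $(h,h')\in P$ \emph{good} if the order $o(h)$ is at most $L$ and $(h')^{o(h)}\neq1$. Given $h$, by (b) there is $\ell\in\{\ell_1,\ell_2\}$ which does not divide $o(h)$. Let $n_0$ be the largest divisor of $|G|$ prime to $\ell$. By Frobenius' theorem the number of solutions of $g^{n_0}=1$ in $G$ is a multiple of $n_0$. So the number of elements of order divisible by $\ell$ is a positive multiple of $n_0$, and hence at least $|G|/L$. It follows that the good elements make up a proportion at least $1/L^2$ of every coset of $N$.

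Choose $T=O(L^5)$, independently of $\rho$, so that the error term in Lemma~\ref{walk} is at most $\exp(-4L)$. Since $|P|\leq\exp(2L)$, a random word $z$ with $T$ steps has $z(\tau)$ good with probability at least
\[
L^{-2}-\exp(-2L)\geq1/(2L^2).
\]
Take $s=\lceil2L^3\rceil+1$ independent random words $z_1,\ldots,z_s$. The probability that no $z_i(\tau)$ is good is less than $\exp(-L)$. Hence one choice of $z_1,\ldots,z_s$ succeeds for all $\rho\in X$ simultaneously.

Consider those powers $z_i^j$, with $1\leq j\leq L$, which do not vanish on $\sigma$. There are $O(L^4)$ of them, each of length $O(L^6)$, and by the definition of a good element one of them vanishes on any given $\rho\in X$. Now apply Lemma~\ref{combine}.
\end{proof}

The last general statement provides many generating pairs of small diameter.

\begin{lemma}
\label{supply}
Suppose that $a\in G$ has $|C_G(a)|\leq K$, and that some power $t\neq1$ of $a$ has at most $K$ conjugates. Then every generating pair $\sigma$ with first entry $a$ or $t$ has $\diam(\sigma)=O(K\log|G|)$. There are at least $|G|/(10K^2|\Out(G)|)$ pairwise inequivalent generating pairs with first entry $a$.
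\end{lemma}

\begin{proof}
The order of $a$ is at most $K$, so $t$ has length at most $K$. The Schreier graph of the conjugation action on $t^G$ is connected and has at most $K$ vertices, so all conjugates of $t$ have length at most $3K$. The first claim follows from (LS).

Let $\mathcal C$ be the class in (GK) and choose $s\in\mathcal C$ with $\langle t,s\rangle=G$. Then $C_G(t)\cap C_G(s)=1$, so $|\mathcal C|\geq|C_G(t)|\geq|G|/K$. Hence at least $|G|/(10K)$ generating pairs have first entry $a$. Each is equivalent to at most $|C_{\Aut(G)}(a)|\leq K|\Out(G)|$ of them.
\end{proof}

\medskip

For the rest of this section $G=\Alt(n)$. By Lemma~\ref{assemble}(ii) we may assume that $n$ is large. We need two facts about a permutation group $H$ of degree $d\geq3$.

\begin{itemize}
\item[(HS)] If $H$ is transitive, then its diameter with respect to any generating set is at most $\exp(O((\log d)^4\log\log d))$ (Helfgott and Seress~\cite{HS}).
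\item[(M)] If $H$ is primitive, then $|H|\leq d^{1+\log_2d}$, or $H$ is one of four Mathieu groups, or $\Alt(s)^c\leq H\leq\Sym(s)\wr\Sym(c)$ with $d=\binom si^c$ for some $1\leq i<s$ (Mar\'oti~\cite[Theorem~1.1]{Mar}).
\end{itemize}

\begin{proposition}
\label{altcost}
If $\sigma$ generates $\Alt(n)$ and $\diam(\sigma)\leq n^5$, then
\[
b(\sigma)\leq\exp\big(O((\log n)^4\log\log n)\big).
\]
\end{proposition}

\begin{proof}
We call a pair of permutations transitive or primitive if the group it generates is so. Every pair of degree less than $n$ is independent of $\sigma$, since $(n-1)!<|G|$. Put $\varphi(i)=(i+1)^{i^4}$, and note that $\varphi(i)\varphi(j-i)\leq\varphi(j)$ for $0\leq i\leq j$.

We first deal with primitive pairs. For $i\geq1$ let $X_i$ be the set of primitive pairs of degree $d$ which are independent of $\sigma$, where $2\leq d\leq n$ and $d<2^{i+1}$. We claim that Proposition~\ref{isolate} applies to $X_i$ with $L=n^5\varphi(i)^{C_0}$, for a suitable constant $C_0$. Take $\ell_1,\ell_2$ to be two primes in $(n/2,n]$. Their Sylow subgroups have prime order, and (b) holds because $\ell_1+\ell_2>n$. Also $|X_i|\leq n(n!)^2\leq\exp(L)$. For $\rho\in X_i$, (HS) gives $2\diam(\rho)+1\leq L$, so one of the Schreier generators of $R(\rho)$ satisfies (a).

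For (c) we use (M). Outside its last case, all elements of $H=\langle\rho\rangle$ have order at most $|H|\leq\exp(O((\log d)^2))\leq L$. In the last case $s^c\leq d$, and $\Alt(s)^c$ has index at most $2^cc!$ in $H$. Let $s'$ be the largest odd integer not exceeding $s$. For $s\geq3$ the $s'$-cycles form a proportion $2/s'$ of $\Alt(s)$, so for every $s$ at least $|\Alt(s)|/s$ elements have order dividing $s'$. Thus at least $|H|/(2^cc!\,d)$ elements of $H$ have order at most $d$. As $c\leq\log_2d$, we have $2^cc!\,d\leq\exp(O((\log d)^2))\leq L$, and the claim follows.

Applying Proposition~\ref{isolate} with $g$ equal to each entry of $\sigma$, we obtain a constant $C_1$ and pairs of words $\Theta_i$, of length at most $(n\varphi(i))^{C_1}$, such that
\[
\Theta_i(\sigma)=\sigma,\qquad\Theta_i(\rho)=(1,1)\quad\text{for all }\rho\in X_i.
\]

Put $C_2=C_1+5$. We prove the following by induction on $j$, for $0\leq j\leq\lceil\log_2n\rceil$.
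\begin{itemize}
\item[$(*_j)$] For each $g\in G$ there is a word of length at most $(n^{j+1}\varphi(j))^{C_2}$ which takes the value $g$ at $\sigma$, and vanishes on every transitive pair of degree at most $\min(2^j,n)$ which is independent of $\sigma$.
\end{itemize}
The case $j=0$ holds because $\diam(\sigma)\leq n^5$. Let $j\geq1$. For $1\leq i\leq j$ let $v_i$ be a word given by $(*_{j-i})$ with $v_i(\sigma)\neq1$, and put $u_i=v_i(\Theta_i)$. Then $u_i(\sigma)\neq1$ and
\[
|u_i|\leq\big(n^{j-i+1}\varphi(j-i)\big)^{C_2}\big(n\varphi(i)\big)^{C_1}\leq n^{jC_2+C_1}\varphi(j)^{C_2}.
\]

Let $\rho$ be transitive of degree $d$, with $2\leq d\leq\min(2^j,n)$, and independent of $\sigma$. Choose a block system with $s\geq2$ blocks on which $\langle\rho\rangle$ acts primitively; the blocks may be single points. Define $i$ by $2^i\leq s<2^{i+1}$, so that $1\leq i\leq j$. The pair $\bar\rho$ induced on the blocks has $R(\bar\rho)\supseteq R(\rho)$, hence lies in $X_i$. Therefore both entries of $\Theta_i(\rho)$ fix every block, and each orbit of $\langle\Theta_i(\rho)\rangle$ has size at most $d/s$. This is at most $2^{j-i}$ and less than $n$. So $v_i$ vanishes on the restriction of $\Theta_i(\rho)$ to each orbit, which means that $u_i(\rho)=1$.

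Now apply Lemma~\ref{combine} to $u_1,\ldots,u_j$. This multiplies our bound on the length by $O(j^2\log|G|)$, which is at most $n^2$ for large $n$. Since $C_1+2\leq C_2$, we obtain $(*_j)$.

Finally take $j=\lceil\log_2n\rceil$, and let $\rho$ be a pair in $G$ not equivalent to $\sigma$. Whether or not $\rho$ is transitive, its restriction to each orbit is independent of $\sigma$. So the words in $(*_j)$ vanish on $\rho$, and they have the required length.
\end{proof}

We can now finish the proof of Theorem~\ref{alt}. Choose $s\in[n-6,n-3]$ coprime to $6$, and let $a$ be the product of a $3$-cycle and a disjoint $s$-cycle. Then $a\in G$ has at most three fixed points, so $|C_G(a)|\leq18n$, and $t=a^s$ is a $3$-cycle. Thus Lemma~\ref{supply} applies with $K=n^3$. It gives at least $n!/(40n^6)\geq k(G)$ inequivalent generating pairs, each of diameter $O(n^4\log n)\leq n^5$. The theorem follows from Proposition~\ref{altcost} and Lemma~\ref{assemble}(i).

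\begin{remark}
For large $n$ the word just constructed also satisfies $\Sym(n)_w=A$. Indeed, a pair in $\Sym(n)$ which is not contained in $\Alt(n)$ generates a group with no quotient $\Alt(n)$, and the same is true of its restrictions to orbits.
\end{remark}

\begin{remark}
The factor $m$ in Theorem~\ref{alt} cannot be avoided: $A$ has $2^m$ admissible subsets, and one of them needs length at least $(m-1)/\log_23$. The other factor cannot be improved without finding shorter laws. If the nontrivial values of $w$ on $\Alt(n)$ are the $3$-cycles, then $w^3$ is a nontrivial law of $\Sym(n-2)$, and our bound has the same form as the bound of Kozma and Thom~\cite{KT} for such laws.
\end{remark}

\begin{remark}
The lower bound in Theorem~\ref{main} persists if we allow any number of variables. Up to renaming the variables, there are at most $(2L+1)^L$ words of length at most $L$.
\end{remark}

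\section{Proof of Theorem~\ref{Lie}}

If $r$ is bounded, then $|G|\leq q^{O(r)}$ and the theorem follows from Lemma~\ref{assemble}(ii). So we may assume that $G=\widehat G/Z$, where $\widehat G$ is one of $\SL(V)$, $\SU(V)$, $\Sp(V)$, $\Omega(V)$, the subgroup $Z$ consists of its scalars, and $n=\dim V$ is large. Here $V$ is a vector space over $\F_Q$, with $Q=q^2$ in the unitary case and $Q=q$ otherwise. For standard facts about these groups see~\cite{KL}. We have
\[
q^r\leq Q^n\leq q^{6r},\qquad Q^{n^2/3}\leq|G|\leq Q^{n^2}.
\]
An element $g\in\GL(V)$ has order less than $Q^n$, because the algebra $\F_Q[g]$ has at most $Q^n$ elements.

\begin{lemma}
\label{primes}
There are distinct primes $\ell_1,\ell_2$ dividing $|G|$, with Sylow subgroups of order at most $Q^n$, such that $G$ has no element of order $\ell_1\ell_2$, and no element of order divisible by $\ell_1$ stabilizes a $3$-dimensional subspace of $V$.
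\end{lemma}

\begin{proof}
Let $e_1>e_2$ be the two largest odd integers below $n$ in the unitary case, and the two largest even integers below $n$ otherwise. Then $e_1\geq n-2$ and $e_2\geq n-4>n/2$. By Zsigmondy's theorem, for every $e>6$ there is a prime modulo which $q$ has order $e$. Use it with $e=2e_i$ in the unitary case and $e=e_i$ otherwise, to get an odd prime $\ell_i$ modulo which $Q$ has order $e_i$. It divides $q^{e_i}+1$ in the unitary case and $q^{e_i}-1$ otherwise, so by the order formulae it divides $|\widehat G|$. It does not divide $Q-1$, so it divides $|G|$. Among the numbers $Q^j-1$ with $1\leq j\leq n$ it divides only $Q^{e_i}-1$, so a Sylow $\ell_i$-subgroup of $\GL(V)$ has order less than $Q^n$.

Suppose that $\ell_i$ divides the order of $g\in\GL(V)$. Then it divides the order of an eigenvalue of $g$, whose degree over $\F_Q$ is therefore a multiple of $e_i$, and so equal to $e_i$. Thus the characteristic polynomial of $g$ has an irreducible factor of degree $e_i$. Since $e_1+e_2>n$, this cannot happen for both values of $i$. Since $e_1>\max(3,n-3)$, it cannot happen for $i=1$ if $g$ stabilizes a $3$-dimensional subspace.
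\end{proof}

The next proposition is the main step. It makes no use of the diameter of the pairs on which the word has to vanish.

\begin{proposition}
\label{Liecost}
Every generating pair $\sigma$ of $G$ satisfies
\[
b(\sigma)=O\big((Q^{5n}\diam(\sigma))^{15}\big).
\]
\end{proposition}

\begin{proof}
Put $D=\diam(\sigma)$. We apply Proposition~\ref{isolate} with $L=Q^{5n}D$, the primes of Lemma~\ref{primes}, and $X$ the set of all pairs in $G$ not equivalent to $\sigma$. The bounds on sizes are clear, (b) is part of Lemma~\ref{primes}, and the first alternative of (c) holds. It remains to check (a).

Let $\rho\in X$ and $H=\langle\rho\rangle$. Let $Y$ be a symmetric generating set of $R(\sigma)$ consisting of words of length at most $2D+1$. By~\eqref{product} every element of $H$ is the value at $\rho$ of a word in $R(\sigma)$. Hence the values of the members of $Y$ at $\rho$ generate $H$.

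Choose a word $v$ with $|v|\leq D$ such that $v(\sigma)$ has order $\ell_1$, and fix a $3$-dimensional subspace $U$ of $V$. The orbit of $U$ under $H$ contains $U^{v(\rho)}$ and has at most $Q^{3n}$ members. So there is a product $z$ of at most $Q^{3n}$ words from $Y$ such that $U^{v(\rho)z(\rho)}=U$. By Lemma~\ref{primes} the order $j$ of $(vz)(\rho)$ is prime to $\ell_1$. On the other hand $(vz)(\sigma)=v(\sigma)$ has order $\ell_1$. Therefore $(vz)^j$ vanishes on $\rho$ but not on $\sigma$. Its length is at most $Q^n(D+Q^{3n}(2D+1))\leq L$.
\end{proof}

\begin{lemma}
\label{element}
The hypothesis of Lemma~\ref{supply} holds in $G$ with $K=Q^{8n}$.
\end{lemma}

\begin{proof}
In the linear case put $W=V$ and $W'=V_0=0$. Otherwise write $V=W\oplus W'\oplus V_0$, where $W$ and $W'$ are maximal totally singular subspaces in duality and $V_0=(W\oplus W')^\perp$ has dimension at most $2$. Then $\widehat G$ contains a copy of $\SL(W)$ which acts naturally on $W$, dually on $W'$ (up to a field automorphism), and trivially on $V_0$.

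Write $W=W_1\oplus W_2$ with $\dim W_1=2$. Let $u\in\SL(W_1)$ be a transvection, and let $c\in\SL(W_2)$ generate the elements of determinant $1$ in a Singer cycle. Then $c$ is irreducible on $W_2$, commutes with $u$, and has order prime to $Q$. Put $\hat a=uc$ and $\hat t=\hat a^{o(c)}=u^{o(c)}$, and let $a,t$ be their images in $G$. The matrix $\hat t-1$ has rank $1$ or $2$ on $V$. So $t\neq1$, and the number of its conjugates is at most the number of matrices of rank at most $2$, which is at most $Q^{4n}$.

As a module for $\F_Q[\hat a]$, the space $V$ is the direct sum of at most two irreducible modules and a module of dimension at most $6$. It is thus generated by $8$ vectors, and an endomorphism commuting with $\hat a$ is determined by their images. Hence $|C_G(a)|\leq|C_{\widehat G}(\hat a)|\leq Q^{8n}$.
\end{proof}

By Lemmas~\ref{supply} and~\ref{element}, $G$ has at least $Q^{n^2/3-16n}/(10|\Out(G)|)$ inequivalent generating pairs of diameter $Q^{O(n)}$. For large $n$ this number exceeds $k(G)$, by~\eqref{classes} and $|\Out(G)|=O(n\log Q)$. By Proposition~\ref{Liecost} each of these pairs has $b(\sigma)\leq Q^{O(n)}$. Lemma~\ref{assemble}(i) now realizes every admissible subset by a word of length at most $k(G)Q^{O(n)}\leq q^{O(r)}$. This proves Theorem~\ref{Lie}.

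\begin{remark}
Suppose that $\PSL_n(q)$ is simple, and let $w$ be the word of Theorem~\ref{Lie} whose nontrivial values on it are the images of the transvections. The values of $w^{q-1}$ on $\SL_n(q)$ are then exactly $1$ and the transvections. So the image found in~\cite[Theorem~3]{KN} is attained by a word of length $q^{O(n)}$.
\end{remark}

\begin{remark}
We have not tried to optimize $C$, and we do not know whether $\lambda(G)=k(G)^{1+o(1)}$ for groups of Lie type.
\end{remark}

\section{Proof of Theorem~\ref{test}}

The group $\Aut(G)$ acts freely on generating pairs, so the number of equivalence classes of such pairs is at most $(|G|^2-1)/|G|$. For each class take a word which is nontrivial on that class and vanishes on all other pairs in $G$. By Lemma~\ref{assemble}(ii) their product is a word of length $O(|G|^7)$ which tests generation. This settles the case of bounded $n$ or $r$.

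Otherwise let $a$, $t$ and $K$ be as in the preceding sections, so that $K=n^3$ or $K=Q^{8n}$, and write $t=a^j$ with $1\leq j\leq K$. By (GK) there is a generating pair $\sigma=(t,s)$. By Lemma~\ref{supply} and Proposition~\ref{altcost} or~\ref{Liecost}, $b(\sigma)$ is at most $\exp(O((\log n)^4\log\log n))$ or $q^{O(r)}$, respectively. Choose a pair of words $\Theta$, of length at most $b(\sigma)$, such that $\Theta(\rho)=\rho$ if $\rho$ is equivalent to $\sigma$, and $\Theta(\rho)=(1,1)$ for all other pairs in $G$.

Let $\Delta$ be the largest diameter of a generating pair of $G$, and put
\[
T=\lceil4\Delta^2\log(2|G|^3)\rceil,\qquad M=\lceil4K^2\log(2|G|^3)\rceil.
\]
Take independent random words $u_i,v_i,z_i$ with $T$ steps, for $1\leq i\leq M$, and set
\[
w=\prod_{i=1}^Mz_i\big(\Theta(u_i^j,v_i)\big).
\]
If a pair $\rho$ in $G$ does not generate $G$, then neither does $(u_i(\rho)^j,v_i(\rho))$, and so $w(\rho)=1$.

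Suppose that $\rho$ generates $G$. By Lemma~\ref{walk} with $N=G$, a random word with $T$ steps, evaluated at any generating pair, takes each value with probability within $1/(2|G|^3)$ of $1/|G|$. For each conjugate $g$ of $a$ there are $|C_G(t)|$ elements $h$ such that $(g^j,h)$ is conjugate to $\sigma$. This gives at least $|G|^2/K^2$ pairs $(g,h)$. Hence $(u_i(\rho)^j,v_i(\rho))$ is equivalent to $\sigma$ with probability at least $1/(4K^2)$, and the probability that this fails for every $i$ is at most $1/(2|G|^3)$.

Condition on all the words $u_i,v_i$, and suppose that some index $i$ succeeds. Then $z_i$ is evaluated at a generating pair. Once the other factors of $w$ are fixed, exactly one value of $z_i$ at this pair makes $w(\rho)=1$. Altogether, $w(\rho)=1$ with probability at most $|G|^{-1}+|G|^{-3}$. The expected number of classes of generating pairs on which $w$ vanishes is therefore at most
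\[
\frac{|G|^2-1}{|G|}\cdot\frac{|G|^2+1}{|G|^3}<1,
\]
and some choice of $w$ vanishes on none of them.

Finally, $|w|\leq MT^2Kb(\sigma)\leq(K\Delta)^{O(1)}b(\sigma)$. For alternating groups $\Delta$ is bounded by (HS). For classical groups Halasi, Mar\'oti, Pyber and Qiao~\cite{HMPQ} proved that every connected Cayley graph has diameter at most $q^{O(r(\log r)^2)}$. Theorem~\ref{test} follows.

\end{document}
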